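\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ptw}{\mathrm{P}_{\mathrm{II}}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limit sets of $\Ptw$]{The Limit Sets of the Second Painlev\'e Equation in Okamoto's Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howes and Joshi showed that each solution of the second Painlev\'e equation has a non-empty, compact and connected limit set in Okamoto's space as $x\to\infty$. We determine this set for every solution and every value of the parameter. Exactly five sets occur. Four belong to the rational and Airy solutions. All other solutions have the same limit set, the union of the energy levels over one strictly convex curve $\Gamma$. This follows from an asymptotic formula for the energy, with error $O(|x|^{-3/2}\log^7|x|)$, that is uniform in $\arg x$, including across the critical rays. We also show that the number of poles in $|x|\le r$ is $m\Lambda r^3/(6\pi)+O(r^{3/2}\log^7r)$, where $\Lambda$ is the length of $\Gamma$ and $m\in\{0,1,2,3\}$.
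\end{abstract}
\keywords{Second Painlev\'e equation, space of initial conditions, limit set, Boutroux equations, distribution of poles}
\subjclass[2020]{34M55; 34M30, 30D35}
\maketitle

\section{Introduction}

The second Painlev\'e equation $\Ptw$,
\begin{equation}\label{p2}
y''=2y^3+xy+\alpha,
\end{equation}
arises in random matrix theory and in the theory of nonlinear waves. Its solutions are meromorphic in the plane \cite{GLS}. We determine where each of them accumulates in Okamoto's space of initial conditions \cite{Ok} when $x\to\infty$ with unrestricted argument. The parameter $\alpha\in\C$ is arbitrary but fixed, and constants in estimates may depend on the solution.

Boutroux \cite{Bo} found that a general solution is asymptotically elliptic between the critical rays $\arg x=k\pi/3$. Joshi and Kruskal \cite{JK} studied this regime by averaging. Novokshenov \cite{No}, Kapaev \cite{Ka} and Kitaev \cite{Ki} used the isomonodromy method, and \cite{Ka} also describes the critical rays; see \cite{FIKN} for an account. Its and Kapaev \cite{IK} gave a steepest descent proof along fixed non-critical directions, for $\alpha=0$ and generic Stokes data.

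The geometric study of this limit began with Duistermaat and Joshi \cite{DJ}, for the first Painlev\'e equation. Howes and Joshi \cite{HJ} proved that the limit set of a solution of $\Ptw$ is non-empty, compact, connected and invariant under the autonomous flow. They deduced that solutions which do not vanish at infinity have infinitely many poles. Theorems of the same kind are now known for the other Painlev\'e equations \cite{JR,HJR}. They do not identify the limit set.

In value distribution theory, Steinmetz \cite{St17} showed that the cluster set of the scaled Hamiltonian is compact and connected. The number $n(r)$ of poles in $|x|\le r$ is known to be $O(r^3)$ \cite{Sh,St17}. By work of Hinkkanen and Laine and of Steinmetz, a transcendental solution has order $3$ unless it is an Airy solution; see \cite{St13,St17}.

Our main result, Theorem \ref{limitsets}, lists all limit sets. Apart from the rational and Airy solutions, the limit set depends neither on the solution nor on $\alpha$. The proof rests on Theorem \ref{main}, a single estimate for the energy that holds for every solution in a full neighbourhood of $x=\infty$. In a fixed direction its leading term is the one known from the works above. To our knowledge, the uniform error bound, the list of limit sets, and the resulting formula for $n(r)$ with remainder (Corollary \ref{poles}) are new.

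We use no monodromy data. We show instead that the averaged motion of the energy along a ray is the gradient flow of a convex function. This function is a regularised area, of the kind that Eynard and Oukassi \cite{EO} minimise to construct Boutroux curves.

Section \ref{setup} introduces the coordinates and the curve $\Gamma$. Section \ref{statements} states the results and derives the main consequences of Theorem \ref{main}. Section \ref{special} treats special solutions, Section \ref{proof} proves Theorem \ref{main}, and Section \ref{conc} concludes. The calculations in charts and with periods are in Appendices \ref{appA} and \ref{appB}.

\section{Hamiltonian System and Definitions}\label{setup}

We normalise the Hamiltonian as
\[
H=y'^2-y^4-xy^2-2\alpha y,\qquad H'=-y^2 .
\]
The poles of $y$ are simple with residue $\pm1$, and $H$ has a simple pole of residue $1$ at each of them.

\subsection{Boutroux scaling}
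For either branch of $x^{1/2}$, put
\[
z=\tfrac23x^{3/2},\qquad \ep=x^{-3/2},\qquad u=x^{-1/2}y,\qquad w=x^{-1}y'.
\]
With a dot for $d/dz$, equation \eqref{p2} becomes
\begin{equation}\label{sys}
\dot u=w-\tfrac12\ep u,\qquad \dot w=2u^3+u+\ep(\alpha-w),\qquad \dot\ep=-\tfrac32\ep^2 .
\end{equation}
For $\ep=0$ the energy $h=w^2-u^4-u^2$ is conserved. For $\sigma=\pm1$ let $v_\sigma=\sigma w+u^2+\frac12$. The variables of \cite{HJ} are $u$, $v=v_+$ and $E=h/2-1/8$. Since $xv_+$ solves the thirty-fourth Painlev\'e equation, our description of limit sets covers that equation too.

\subsection{Notation and definitions}
Okamoto's space, with its infinity set removed, consists of the $(u,w)$-plane and two pole lines $L_\pm$, one for each residue. Appendix \ref{appA} gives charts. As $\ep$ varies, these surfaces form a complex manifold $\mathcal X$ on which \eqref{sys} is a holomorphic vector field. Let $X$ be the invariant surface $\ep=0$, written $S_9(\infty)\setminus I(\infty)$ in \cite{HJ}. A solution defines a point $U(x)\in\mathcal X$. Its \emph{limit set} $\Omega\subset X$ is the set of limits of sequences $U(x_j)$ with $x_j\to\infty$, both branches of $x^{1/2}$ being allowed.

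A classical way to remove the poles of $H$ is to add $y'/y$. We use a smooth variant:
\begin{equation}\label{F}
F=x^{-2}\Big(H+\frac{\bar y\,y'}{|y|^2+|x|}\Big)=h-2\alpha\ep u+\ep\kappa,\qquad \kappa=\frac{\bar u\,w}{1+|u|^2}.
\end{equation}
Along a solution, $F$ is a single-valued function of $x$. The following compactness statement is essentially known \cite{HJ,Sh,St17}. Appendix \ref{appA} contains a short proof.

\begin{lemma}\label{compact}
\textup{(i)} $F$ extends smoothly to $\mathcal X$, and the sets $\{|F|\le C,\ |\ep|\le1\}$ are compact.

\textup{(ii)} For every solution and large $|x|$, $U(x)$ stays in a compact set and $|dF|\le C|dx/x|$.

\textup{(iii)} For some $\delta_0>0$, the discs $\Delta_p=\{|x-p|\le\delta_0|p|^{-1/2}\}$ about the poles $p$ of large modulus are disjoint. Outside them, for large $|x|$, the functions $u,w$ are bounded and $H=x^2F+O(|x|^{1/2})$.
\end{lemma}

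Thus $h=F|_X$ is a proper holomorphic function, and the autonomous flow $\varphi_\zeta$ on $X$ exists for all $\zeta\in\C$. If $U\to s$ along a sequence of times $z_j\to\infty$, then the solution at time $z_j+\zeta$ tends to $\varphi_\zeta(s)$, locally uniformly in $\zeta$. In particular, $\Omega$ is compact and invariant.

Let $Q_c(u)=u^4+u^2+c$. For \emph{regular} $c$, meaning $c\ne0,\frac14$, the fibre $h^{-1}(c)$ is the torus $w^2=Q_c(u)$, and is a single orbit. The fibre $h^{-1}(0)$ contains the equilibrium $(u,w)=(0,0)$. The fibre $h^{-1}(\frac14)$ is $C_+\cup C_-$, where $C_\sigma$ is the closure of $\{v_\sigma=0\}$. These two curves meet at the equilibria $(\pm i/\sqrt2,0)$. The rest of $C_\sigma$ is one orbit, which contains the only point of $L_\sigma\cap h^{-1}(\frac14)$.

For a cycle on a regular fibre, write
\[
\omega=\oint\frac{du}{w},\qquad J=\oint w\,du,\qquad\text{so that}\qquad \frac{dJ}{dc}=\frac\omega2 .
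\]
The area of a period parallelogram is $A(c)=2\iint|Q_c|^{-1}d^2u$, where $d^2u$ is Lebesgue measure. Put
\[
\delta(c)=\operatorname{dist}\big(c,\{0,\tfrac14\}\big),\qquad \ell(c)=\log\big(2+1/\delta(c)\big).
\]
As $\delta\to0$, roots of $Q_c$ merge in pairs at distance $\asymp\delta^{1/2}$. Hence $A\asymp\ell$ for bounded $c$.

\subsection{The Boutroux oval}
Define
\[
W(c)=\frac3\pi\lim_{R\to\infty}\iint_{|u|<R}\big(|Q_c(u)|-|Q_{1/4}(u)|\big)\,d^2u,\qquad \Gamma=\{c\in\C:W(c)=0\}.
\]
We regard the gradient $\nabla W$ as a complex number. Let $\theta_k=k\pi/3$, and let $\vartheta$ denote the distance from $\theta$ to the nearest $\theta_k$. The next proposition is proved in Appendix \ref{appB}.

\begin{proposition}\label{oval}
\textup{(i)} $W$ is convex and $C^1$, and $|c-c'|\le C|\nabla W(c)-\nabla W(c')|$ on bounded sets.

\textup{(ii)} For regular $c$ and every cycle,
\begin{equation}\label{JW}
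J=\frac{2\pi}{3A}\,(\omega\,\nabla W-\bar\omega).
\end{equation}

\textup{(iii)} $\Gamma$ is a strictly convex closed $C^1$ curve, symmetric about the real axis, with outward unit normal $\nabla W$. Let $B(\theta)\in\Gamma$ be the point where $\nabla W=e^{-3i\theta}$. Then $B(\theta_k)=\frac14$ for even $k$ and $B(\theta_k)=0$ for odd $k$. For $\vartheta>0$,
\begin{equation}\label{Bprime}
B'(\theta)=-\frac{4\pi i\,e^{-3i\theta}}{A(B(\theta))},\qquad \delta(B(\theta))\ge\frac{\vartheta}{C\log(2+1/\vartheta)} .
\end{equation}
\end{proposition}

The point $B(\theta)$ is the only critical point of $\Phi_\theta(c)=W(c)-\Re(e^{3i\theta}c)$. By \eqref{JW},
\begin{equation}\label{bout}
\Re\big(e^{3i\theta/2}J\big)=\frac{2\pi}{3A}\Re\big(e^{3i\theta/2}\omega\,\nabla\Phi_\theta\big).
\end{equation}
So $B(\theta)$ is the solution of the classical Boutroux equations, which require the left side to vanish for all cycles. We write $\Lambda$ for the length of $\Gamma$. It is an absolute constant.

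\section{Statement of Results}\label{statements}

Let $c_k=\frac14-B(\theta_k)$. Thus $c_k=0$ for even $k$ and $c_k=\frac14$ for odd $k$. The following theorem is proved in Section \ref{proof}.

\begin{thm}\label{main}
For every solution of \eqref{p2} there is a set $\T\subset\mathbb Z/6\mathbb Z$, with no two consecutive elements, such that the following holds. Define the continuous function
\[
F_\infty(\theta)=\begin{cases}c_k&\text{if }|\theta-\theta_k|\le\pi/3\text{ for some }k\in\T,\\ B(\theta)&\text{otherwise.}\end{cases}
\]

\textup{(i)} As $x\to\infty$, uniformly in $\arg x$,
\[
F(x)=F_\infty(\arg x)+O\big(|x|^{-3/2}\log^7|x|\big).
\]

\textup{(ii)} If $k\in\T$, there is an equilibrium $(u_0,0)$ of energy $c_k$ such that $(u,w)=(u_0,0)+O(|x|^{-3/2})$ as $x\to\infty$ in the region $|\arg x-\theta_k|\le\pi/3-C|x|^{-3/2}\log^2|x|$.
\end{thm}

An \emph{Airy solution} is a solution of one of the Riccati equations $\sigma y'+y^2+x/2=0$, that is $v_\sigma\equiv0$, or an iterated B\"acklund transform of such a solution.

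\begin{thm}\label{limitsets}
Let $y$ be any solution of \eqref{p2}.

\textup{(a)} $y$ is rational if and only if $\T=\{0,2,4\}$. Then $\Omega$ is the point $(u,w)=(0,0)$.

\textup{(b)} $y$ is an Airy solution if and only if $\T=\{1,3,5\}$. Then $\Omega=C_\sigma$ if $v_\sigma\equiv0$, and $\Omega=C_+\cup C_-$ if neither $v_+$ nor $v_-$ vanishes identically.

\textup{(c)} In all other cases $\Omega=h^{-1}(\Gamma)$.
\end{thm}

\begin{proof}
Parts (a) and (b) are proved in Section \ref{special}. In the remaining cases $|\T|\le2$. By Lemma \ref{compact} and Theorem \ref{main}, $h(\Omega)$ is the range of $F_\infty$.

The function $B$ maps the three intervals $[\theta_j,\theta_{j+1}]$ with $j$ even onto one half of $\Gamma$, and the three with $j$ odd onto the other half. Each element of $\T$ makes $F_\infty$ constant on one interval of each kind. So $F_\infty=B$ on at least one interval of each kind, and $h(\Omega)=\Gamma$.

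By invariance, $\Omega$ contains every regular fibre over $\Gamma$. The holomorphic function $h$ is open, so any neighbourhood of a point of a singular fibre meets a regular fibre over $\Gamma$. As $\Omega$ is closed, it contains both singular fibres as well.
\end{proof}

\begin{corollary}\label{poles}
Uniformly for $0\le\theta''-\theta'\le2\pi$, the number of poles of $y$ with $|x|\le r$ and $\theta'\le\arg x\le\theta''$ is
\[
\frac{r^3}{6\pi}\int_{\theta'}^{\theta''}|F_\infty'(\theta)|\,d\theta+O(r^{3/2}\log^7r).
\]
With $m=3-|\T|$, the counting function and the Nevanlinna characteristic of $y$ satisfy
\[
n(r)=\frac{m\Lambda}{6\pi}\,r^3+O(r^{3/2}\log^7r),\qquad T(r,y)=\frac{m\Lambda}{18\pi}\,r^3+O(r^{3/2}\log^7r).
\]
\end{corollary}

\begin{proof}
Remove a fixed large disc from the sector, and add all discs $\Delta_p$ that meet the boundary of what remains. Call the resulting region $\Sigma$. The added discs are disjoint. Hence their number is $O(r^{3/2})$, their total perimeter is $O(r)$, and their total area is $O(r^{1/2})$.

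On $\partial\Sigma$ we have $H=x^2F_\infty+O(r^{1/2}\log^7r)$. By the residue theorem and Stokes' theorem, the number of poles in $\Sigma$ is
\[
\frac1{2\pi i}\oint_{\partial\Sigma}H\,dx=\frac1\pi\iint_\Sigma\bar\partial(x^2F_\infty)\,d^2x+O(r^{3/2}\log^7r).
\]
By \eqref{Bprime}, $\bar\partial(x^2F_\infty)=\frac i2|x|e^{3i\theta}F_\infty'=\frac12|x||F_\infty'|$. This proves the first formula. On $2m$ of the six intervals, $F_\infty$ traces an arc of length $\Lambda/2$, and on the others it is constant. This gives $n(r)$. The last formula follows by integration, since the proximity function of $y$ is $O(\log r)$ \cite[\S2]{St17}.
\end{proof}

\begin{remark}
Each of the six sectors between critical rays therefore either has finitely many poles in every closed subsector, or has asymptotically $\Lambda r^3/(12\pi)$ poles. The exponent $3/2$ in the remainder cannot be lowered, because Airy solutions have $m=0$ and $n(r)\asymp r^{3/2}$ \cite{St13}.
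\end{remark}

\begin{remark}
The cluster set of \cite{St13,St17} is $-h(\Omega)$, so it equals $\{0\}$, $\{-\frac14\}$ or $-\Gamma$. Solutions whose cluster set omits both singular values are considered in \cite[\S3]{St13}. Theorem \ref{limitsets} shows that there are none.
\end{remark}

\section{Special Solutions of $\Ptw$ and their Limit Sets}\label{special}

We use the following theorem of Steinmetz \cite[\S1 and Theorem 1]{St13}, whose first integral is $-H$.

\smallskip
\emph{Suppose that a transcendental solution has $n(r)=O(r^{3/2})$, and that $x^{-2}H$ tends to $0$ or to $\frac14$ outside the discs $\Delta_p$. Then it is an Airy solution. Conversely, Airy solutions have these properties, with limit $\frac14$.}

\begin{proof}[Proof of Theorem \ref{limitsets}\textup{(a), (b)}]
If $y$ is rational, Lemma \ref{compact}(iii) gives $y=O(|x|^{1/2})$, and hence $y=O(1)$. So $(u,w)\to(0,0)$, $F_\infty\equiv0$ and $\T=\{0,2,4\}$. If $y$ is an Airy solution, then $F_\infty\equiv\frac14$ and $\T=\{1,3,5\}$.

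Conversely, let $|\T|=3$, so that $F_\infty$ is a constant $c\in\{0,\frac14\}$. Let $\tau$ be an entire function with $\tau'/\tau=H$. Its zeros are the poles of $y$. The function $\log\big(|\tau|^2(|y|^2+|x|)\big)$ is smooth for $x\neq0$, and its $\partial$-derivative is $x^2F+O(1/|x|)$. Hence $\tau$ has order at most $3$. By Theorem \ref{main}(ii), $H=cx^2+O(|x|^{1/2})$ on every non-critical ray, and so there
\[
\log\big|\tau(x)e^{-cx^3/3}\big|\le C(1+|x|^{3/2}).
\]
The Phragm\'en--Lindel\"of principle, in sectors of opening less than $\pi/3$, extends this bound to the plane. Jensen's formula gives $n(r)=O(r^{3/2})$. By Steinmetz's theorem, $y$ is rational or Airy. This proves both equivalences.

Now let $y$ be an Airy solution, so that $\Omega\subset C_+\cup C_-$. If $y$ has infinitely many poles of residue $\sigma$, then $\Omega$ meets $L_\sigma$, and so contains $C_\sigma$. Suppose that it has only finitely many of residue $-\sigma$. The function $p=xv_\sigma$ is regular at poles of residue $\sigma$, and is $O(|x|)$ outside the discs $\Delta_p$. By the maximum principle it is rational. But
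\[
p'=2\sigma yp+\sigma\alpha+\tfrac12
\]
and $y$ is transcendental, so $p\equiv0$. The functions $v_+$ and $v_-$ cannot both vanish identically. Finally, if $v_\sigma\equiv0$, then $v_\sigma$ vanishes on the affine part of $\Omega$. That part is dense in $\Omega$ by invariance, so $\Omega\subset C_\sigma$. Together these statements give (b).
\end{proof}

The values $m=1,2,3$ all occur. To see this, note that if $u$ tends to a constant $u_0$ along a ray, then the limiting orbits are constant, and $F_\infty=h(u_0,0)$ in that direction.
\begin{itemize}
\item The Hastings--McLeod solution ($\alpha=0$; see \cite{FIKN}) decays as $x\to+\infty$ and is asymptotic to $\sqrt{-x/2}$ as $x\to-\infty$. So $\T=\{0,3\}$ and $n(r)\sim\Lambda r^3/(6\pi)$.
\item The real Ablowitz--Segur solutions ($\alpha=0$) are transcendental and decay at both ends of the real axis. So $0\in\T$ and $3\notin\T$. Reality gives $\T=-\T$, and $\T\ne\{0,2,4\}$. Hence $\T=\{0\}$ and $n(r)\sim\Lambda r^3/(3\pi)$.
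\item The solution with $y(0)=y'(0)=0$ is fixed by $y(x)\mapsto e^{2\pi i/3}y(e^{2\pi i/3}x)$, so $\T+2=\T$. If $2\alpha\notin\mathbb Z$, there are no rational or Airy solutions \cite{GLS}. Hence $\T=\emptyset$ and $n(r)\sim\Lambda r^3/(2\pi)$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

We first derive an averaged equation for the energy, with an error that is controlled near the singular fibres. It gives convergence on every ray. We then prove the error bounds separately in the two kinds of sector. All energies below lie in a fixed bounded set.

\subsection{The averaged equation}
For $s\in X\setminus L_\pm$, define the real-linear function
\[
\beta_s(\zeta)=-(u^2+2h)\zeta+\frac{d}{d\rho}\,\kappa(\varphi_{\rho\zeta}(s))\Big|_{\rho=0}\qquad(\rho\in\mathbb R).
\]
We have $F=x^{-2}H+\ep\kappa$ and $d(x^{-2}H)=-\ep(u^2+2x^{-2}H)\,dz$. So, off the pole lines, the derivative of $F$ along \eqref{sys} in the time direction $\zeta$ is $\ep\beta(\zeta)+O(|\ep|^2)$. This derivative is smooth on all of $\mathcal X$ and vanishes on $X$. Its first Taylor coefficients in $\ep$ and $\bar\ep$ are smooth functions on $X$, equal to $\beta(\zeta)$ and $0$ on a dense set. Hence $\beta$ extends smoothly to $X$, and the expansion holds at the pole lines too.

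Fix a smooth retraction of a neighbourhood of $X$ in $\mathcal X$ onto $X$. For large $|x|$, let $S(x)$ be the image of $U(x)$. Then $S$ obeys the autonomous system up to an error $O(|\ep|)$, and
\begin{equation}\label{dF}
h(S)=F+O(|\ep|),\qquad dF=\ep\,\beta_S(dz)+O(|\ep|^2|dz|).
\end{equation}
The mean of $\beta$ over a regular fibre will turn out to be
\begin{equation}\label{M}
M_c(\zeta)=\frac{2\pi}{A(c)}\big(\bar\zeta-\zeta\,\nabla W(c)\big).
\end{equation}
This real-linear map has bounded norm, and $M_c(\omega)=-3J$ for every cycle by \eqref{JW}.

\begin{lemma}\label{corrector}
We have $\|d_cM_c\|\le C/\delta$. On the union of the regular fibres there is a smooth function $P$ whose derivative along the flow in the direction $\zeta$ is $\beta(\zeta)-M_h(\zeta)$, and
\[
|P|\le C\ell,\qquad |dP|\le C\ell/\delta .
\]
Here $\delta$ and $\ell$ are evaluated at the energy, and norms refer to a fixed smooth metric on $X$.
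\end{lemma}

\begin{proof}
Let $f(\zeta,c)$ be the $u$-coordinate of the orbit of energy $c$ that starts on $L_+$. In this proof a prime denotes $\partial_\zeta$. The function $f$ is odd about each of its poles, and $f'^2=Q_c(f)$. Let $Z$ be the odd meromorphic primitive of $-(f^2+2c)$. Then
\[
G=Z+\frac{\bar ff'}{1+|f|^2}
\]
is smooth, also at the poles, vanishes at $\zeta=0$, and has differential $\beta$ in $\zeta$. From $d(uw)=3w\,du-(u^2+2c)\,du/w$ we get $G(\zeta+\omega)=G(\zeta)-3J$. So $P=G-M_c(\zeta)$ is doubly periodic, and defines a function on the regular fibres with the required derivative.

Put $q=1/(2c(1-4c))$, so that $q=O(1/\delta)$. We claim that
\begin{equation}\label{var}
\partial_cf=q\big(Zf'+(1-2c)f+f^3\big),\qquad \partial_cZ=-\tfrac32\zeta-q\big((f^2+2c)Z+ff'\big).
\end{equation}
Both sides of the first identity are odd solutions $g$ of $f'g'-f''g=\frac12$, and the homogeneous solution $f'$ is even. Both sides of the second are odd and have derivative $-2f\partial_cf-2$. This proves \eqref{var}. Differentiating $f(\zeta+\omega(c),c)=f(\zeta,c)$ in $c$ now gives the Picard--Fuchs equation
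\begin{equation}\label{PF}
\frac{d\omega}{dc}=2\,\frac{d^2J}{dc^2}=3qJ .
\end{equation}

The flow is transverse to $L_+$, so non-zero periods are bounded away from $0$. A reduced basis of the lattice has $|\omega_1\omega_2|\le2A/\sqrt3$, and therefore $|\omega_j|\le C\ell$. Differentiate $M_c(\omega_j)=-3J_j$, using \eqref{PF} and $|J_j|\le C|\omega_j|$. This gives $|(d_cM_c)(\omega_j)|\le C|\omega_j|/\delta$. The angle between $\omega_1$ and $\omega_2$ lies in $[\pi/3,2\pi/3]$, so $\|d_cM_c\|\le C/\delta$.

Every point of the fibre is reached with $|\zeta|\le C\ell$. As $\beta$ is bounded, $G$ and $P$ are $O(\ell)$ there. On a region $|f|\le R_0$ we also have $Z=O(\ell)$. Then \eqref{var} and its $\zeta$-derivative show that $\partial_cf$, $\partial_cf'$ and $\partial_cZ$ are $O(\ell/\delta)$. So the derivatives of $P$ are $O(\ell/\delta)$ in $c$ and $O(1)$ in $\zeta$. The map $(\zeta,c)\mapsto(f,f')$ has Jacobian $\frac12$, whence
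\[
d\zeta=2(\partial_cf'\,du-\partial_cf\,dw)=O(\ell/\delta),\qquad dc=dh=O(1).
\]
This bounds $dP$ for $|u|\le R_0$.

For large $R_0$ the remaining points are near $L_\pm$. Near $L_+$, the pair $(\zeta,c)$ with $\zeta$ small is a coordinate system for all $c$, including the singular values, and $G$ is smooth in it. So $|dP|\le C/\delta$ there. The involution $\iota(u,w)=(-u,-w)$ preserves the flow, $h$ and $\beta$. Thus $P\circ\iota-P$ is constant on each fibre, and the constant is $0$ because $\iota^2$ is the identity. Since $\iota$ exchanges $L_+$ and $L_-$, the bound also holds near $L_-$.
\end{proof}

\begin{lemma}\label{averaged}
Suppose that $|x|$ is large and $\delta(F)\ge|\ep|\log^2|x|$. Write $\delta=\delta(F)$ and $\ell=\ell(F)$. Then $\tilde F=F-\ep P(S)$ satisfies $\tilde F=F+O(|\ep|\ell)$ and
\begin{equation}\label{avg}
d\tilde F=\ep M_{\tilde F}(dz)+O\big(|\ep|\ell/\delta\big)\,|dx/x| .
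\end{equation}
For a continuously varying cycle, $I=\Re\big(x^{3/2}J(\tilde F)\big)$ satisfies
\begin{equation}\label{dI}
|dI|\le C\,|\omega(\tilde F)|\,(\ell/\delta)\,|dx/x| .
\end{equation}
\end{lemma}

\begin{proof}
The numbers $F$, $h(S)$ and $\tilde F$ differ by $O(|\ep|\ell)=o(\delta)$. By Lemma \ref{corrector},
\[
d\big(P(S)\big)=\beta_S(dz)-M_{h(S)}(dz)+O(|\ep|\ell/\delta)|dz|,\qquad \|M_{h(S)}-M_{\tilde F}\|=O(|\ep|\ell/\delta).
\]
Together with \eqref{dF} and $|\ep\,dz|=|dx/x|$, this gives \eqref{avg}. Next,
\[
dI=\tfrac12\Re\big(3J\,dz+\omega\,d\tilde F/\ep\big).
\]
By \eqref{JW} and \eqref{M}, $3J\zeta+\omega M(\zeta)=\frac{2\pi}A(\omega\bar\zeta-\bar\omega\zeta)$ is purely imaginary. So only the error term in \eqref{avg} contributes to $dI$.
\end{proof}

\subsection{Convergence along rays}

\begin{lemma}\label{rays}
For every $\theta$, the limit of $F(re^{i\theta})$ as $r\to\infty$ exists. It equals $F_\infty(\theta)$ for some set $\T$ as in Theorem \ref{main}.
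\end{lemma}

\begin{proof}
Let $x=e^{s+i\theta}$, $\phi(s)=\Phi_\theta(F(x))$ and $N=\{0,\frac14,B(\theta)\}$. Let $K$ be a compact set disjoint from $N$. On the ray $dz=ds/\ep$. So, while $F\in K$, equation \eqref{avg} reads
\[
\frac{d\tilde F}{ds}=-\frac{2\pi}{A(\tilde F)}\nabla\Phi_\theta(\tilde F)+O(|\ep|).
\]
Hence there is $\gamma_K>0$ such that, if $F\in K$ throughout $[s_1,s_2]$, then
\begin{equation}\label{lyap}
\phi(s_2)-\phi(s_1)\le-\gamma_K(s_2-s_1)+o(1)\qquad(s_1\to\infty).
\end{equation}

Suppose that the bounded function $\phi$ has no limit. Then it crosses some interval $[a,b]$, disjoint from the finite set $\Phi_\theta(N)$, upwards infinitely often. This contradicts \eqref{lyap} with $K=\{|c|\le C,\ a\le\Phi_\theta(c)\le b\}$. So $\phi$ converges.

Suppose that $F$ accumulates at a point outside $N$. Being Lipschitz in $s$, it then stays in a small closed disc about that point during arbitrarily late intervals of a fixed length. By \eqref{lyap}, this contradicts the convergence of $\phi$. The accumulation set is connected, so $F$ tends to a point of $N$.

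The limit is Lipschitz in $\theta$ by Lemma \ref{compact}(ii). On each open interval $(\theta_k,\theta_{k+1})$, the functions $0$, $\frac14$ and $B$ are pointwise distinct, so the limit equals one of them throughout. Let $\T$ be the set of $k$ for which the limit at $\theta_k$ is not $B(\theta_k)$. If $k\in\T$, the limit is $c_k$ on both adjacent intervals. As $c_k=B(\theta_{k\pm1})$, we get $k\pm1\notin\T$. Conversely, a constant differs from $B$ at one end of each interval. So the limit is $B$ on every interval with no end in $\T$.
\end{proof}

\subsection{Elliptic sectors}

\begin{lemma}\label{elliptic}
If $F_\infty=B$ on $[\theta_k,\theta_{k+1}]$, then Theorem \ref{main}\textup{(i)} holds in this closed sector.
\end{lemma}

\begin{proof}
Let $\theta_*$ be the midpoint of the interval. Fix a basis of cycles near $B(\theta_*)$, with corresponding functions $I_1,I_2$. Write $r=|x|$ and $L=\log r$. On the ray $\arg x=\theta_*$, Lemma \ref{rays} and \eqref{dI} give $I_j=O(L)$.

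Fix a large $r$, and consider the arc of $|x|=r$ in the sector on which $\vartheta\ge|\ep|L^7$. There, by \eqref{Bprime},
\begin{equation}\label{far}
\delta(B(\theta))\ge\vartheta/(CL)\ge|\ep|L^6/C .
\end{equation}
Take the largest subarc containing $\theta_*$ on which $|F-B|\le\frac12\delta(B)$. Lemma \ref{averaged} applies on it, with $\ell=O(L)$ and $|\tilde F-B|\le\frac34\delta(B)$.

Continue the cycles along this subarc. Their periods at $\tilde F$ are obtained by continuation along one half of $\Gamma$, followed by the segment from $B$ to $\tilde F$. These paths have bounded winding about $0$ and $\frac14$. Both points are regular singular points of \eqref{PF}, with exponents $0$ and $1$ for $J$. Hence $\omega_j(\tilde F)=O(\ell)=O(L)$. Now \eqref{dI} and \eqref{far} give
\[
|I_j|\le CL+CL^3\int_{|\ep|}^{1}\frac{d\vartheta}{\vartheta}\le CL^4 .
\]

For a positively oriented basis and any $g\in\C$,
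\[
\bar\omega_2\Re(\omega_1g)-\bar\omega_1\Re(\omega_2g)=-iAg .
\]
Take $g=e^{3i\theta/2}\nabla\Phi_\theta(\tilde F)$. By \eqref{bout} and Proposition \ref{oval}(i),
\[
|\tilde F-B|\le C|\nabla\Phi_\theta(\tilde F)|\le C|\ep|\big(|\omega_2I_1|+|\omega_1I_2|\big)\le C|\ep|L^5 .
\]
So $|F-B|\le C|\ep|L^5$ on the subarc. By \eqref{far}, this is less than $\frac14\delta(B)$ for large $r$. The subarc is therefore the whole arc.

The two remaining arcs have angular length $|\ep|L^7$, and both $F$ and $B$ are Lipschitz in $\theta$. This completes the proof.
\end{proof}

\subsection{Truncated sectors}
Let $k\in\T$. We know that the energy tends to $c_k$, but must exclude repeated excursions of the solution along the singular fibre.

The equilibria $(u_0,0)$ of energy $c_k$ have eigenvalues $\pm\lambda$, with $\lambda^2=1$ for even $k$ and $\lambda^2=-2$ for odd $k$. Choose the sign so that $t=\lambda z$ is positive on $\arg x=\theta_k$. The sector $|\arg x-\theta_k|\le\pi/3$ becomes the half-plane $\Re t\ge0$. For the nearest of these equilibria, put
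\[
Y=\big(w+\lambda(u-u_0),\ w-\lambda(u-u_0)\big),\qquad d=|Y|,
\]
with $d=\infty$ at poles. For small $d$, system \eqref{sys} takes the form
\begin{equation}\label{saddle}
\frac{dY}{dt}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}Y+\frac{Y_*}{t}+O\big(d^2+d/|t|\big)
\end{equation}
with a constant vector $Y_*$.

Fix a small $\rho>0$. Suppose that $d\le\rho$ on a horizontal segment $a\le\Re t\le b$ on which $|t|$ is large. Then, on that segment,
\begin{equation}\label{hyp}
d(t)\le C\big(e^{-(\Re t-a)/2}+e^{-(b-\Re t)/2}+1/|t|\big).
\end{equation}
To see this, integrate the first component of \eqref{saddle} backwards and the second forwards. This gives
\[
d(t)\le\rho e^{-(\Re t-a)}+\rho e^{-(b-\Re t)}+C\int e^{-|t-t'|}\big(\rho\,d(t')+1/|t'|\big)\,|dt'| .
\]
The bracket in \eqref{hyp} changes by a factor at most $e^{|t-t'|/2}$ between $t$ and $t'$. So the supremum $\mu$ of the ratio of $d$ to that bracket satisfies $\mu\le C+C\rho\mu$. This proves \eqref{hyp} for small $\rho$. The case $b=\infty$ follows by passing to the limit.

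\begin{lemma}\label{central}
We have $d(t)=O(1/t)$ as $t\to+\infty$ along the real axis.
\end{lemma}

\begin{proof}
By \eqref{hyp}, it suffices to show that $d<\rho$ for all large $t$. Suppose not. Put $D=(F-c_k)/\ep$. By \eqref{dF},
\begin{equation}\label{dD}
dD=\beta_S(dz)+\tfrac32(F-c_k)\,dz+O(|\ep||dz|).
\end{equation}
The form $\beta$ vanishes at the equilibria, because $u_0^2+2c_k=0$. Also $h-c_k=O(d^2)$. So, where $d\le\rho$,
\begin{equation}\label{Dnear}
|dD/dt|\le C(d+1/t),\qquad D=-2\alpha u_0+O(d+t\,d^2).
\end{equation}

The non-constant orbits of energy $c_k$, with primitives $Z$ of $-(u^2+2c_k)\,dz$, are
\begin{align*}
u&=\pm1/\sinh(t-t_*),& Z&=\lambda^{-1}\coth(t-t_*)&&(c_k=0),\\
u&=\pm\tfrac{i}{\sqrt2}\tanh\tfrac12(t-t_*),& Z&=-\lambda^{-1}\tanh\tfrac12(t-t_*)&&(c_k=\tfrac14).
\end{align*}
Each tends to an equilibrium as $t\to\pm\infty$. The integral of $\beta$ along it is the total increment of $Z+\kappa$. This is $\chi=2/\lambda$ in the first case and $\chi=-2/\lambda$ in the second. In particular, $\chi$ is non-zero and does not depend on the orbit.

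The part $d\ge\rho$ of the singular fibre is compact. By the formulas above, there is $R_0$ such that orbits starting there have $d<\rho/2$ at all real times $|t|\ge R_0$. Choose a large $t_1$ with $d(t_1)\ge\rho$. Let $t_{n+1}$ be the first $t\ge t_n+R_0$ with $d(t)\ge\rho$. All limit points of $U$ at the times $t_n$ lie in the compact set just described. By continuous dependence, the gaps $g_n=t_{n+1}-t_n$ tend to infinity. Estimate \eqref{hyp} holds on each $[t_n+R_0,t_{n+1}]$.

Fix $R\ge R_0$. By \eqref{dD} and continuous dependence,
\[
D(t_n+R)-D(t_n-R)=\chi+O(e^{-R})+o(1)\qquad(n\to\infty).
\]
On $[t_n+R,t_{n+1}-R]$, the oscillation of $D$ is $O(e^{-R/2})+o(1)$. Indeed, within distance $\sqrt{t_j}$ of $t_j$, for $j=n,n+1$, we integrate the first estimate in \eqref{Dnear} using \eqref{hyp}. On the rest of the interval, the second estimate gives $D=-2\alpha u_0+o(1)$.

Let $m_n=(t_n+t_{n+1})/2$. Letting $n\to\infty$ and then $R\to\infty$, we find $D(m_n)-D(m_{n-1})\to\chi$. Hence $D(m_n)\sim\chi n$. On the other hand, \eqref{hyp} and \eqref{Dnear} give
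\[
|D(m_n)|\le C\big(1+m_ne^{-g_n/2}\big).
\]
For infinitely many $n$ we have $g_n=\max_{j\le n}g_j$. For these, $m_n\le t_1+ng_n$, and so $D(m_n)=o(n)$. This is a contradiction.
\end{proof}

It is known that such behaviour spreads from a ray to the open sector \cite[\S4]{St17}. We need a version that reaches close to the boundary.

\begin{lemma}\label{halfplane}
We have $d(t)=O(1/|t|)$ as $t\to\infty$ in a region $\Re t\ge C\log^2|t|$.
\end{lemma}

\begin{proof}
By \eqref{saddle}, the vector $\tilde Y=Y+\operatorname{diag}(1,-1)Y_*/t$ satisfies
\[
d\tilde Y/dt=\operatorname{diag}(1,-1)\tilde Y+O(|\tilde Y|^2+|t|^{-2}).
\]
In the vertical direction the linear part preserves $|\tilde Y|$. Hence, for each $C_1$, there are $C_2$ and $\gamma>0$ with the following property. If $|t|$ is large and $d(t)\le C_1/|t|$, then $d\le C_2/|t|$ on the segment from $t-i\gamma|t|$ to $t+i\gamma|t|$.

By Lemma \ref{central}, it follows that $d=O(1/|t|)$ in a sector about the positive axis. So for a large $\nu_0$ there is $a_0>0$ such that $d<\rho$ on the half-line $\Re t\ge a_0$, $\Im t=\nu_0$.

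Suppose that $d<\rho$ on the half-line $\Re t\ge a_j$, $\Im t=\nu_j$. Put $a_{j+1}=a_j+4\log(a_j+\nu_j)$. By \eqref{hyp}, we have $d\le C_1/|t|$ on the part $\Re t\ge a_{j+1}$, with $C_1$ independent of $j$ and $\nu_0$. The property above then gives $d=O(1/|t|)$, and in particular $d<\rho$, on the half-strip
\[
\Re t\ge a_{j+1},\qquad \nu_j\le\Im t\le\nu_{j+1}:=(1+\gamma)\nu_j .
\]
So the induction continues with the same constants. The recursion gives $a_j=O(j^2)=O(\log^2\nu_j)$. The lower half-plane is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{rays} provides $\T$, and Lemma \ref{halfplane} gives (ii). Lemma \ref{elliptic} gives (i) where $F_\infty=B$. If $k\in\T$, then (ii) and \eqref{F} give $F=c_k+O(|\ep|)$ in the region of (ii). The rest of the sector $|\arg x-\theta_k|\le\pi/3$ has angular width $O(|\ep|\log^2|x|)$, and $F$ is Lipschitz in $\arg x$. So (i) holds there as well.
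\end{proof}

\section{Conclusion}\label{conc}

Every solution of $\Ptw$ that is neither rational nor Airy accumulates on the same set $h^{-1}(\Gamma)$, of real dimension three. This set contains both singular fibres and all three equilibria. The pole count distinguishes three classes among these solutions, according to whether two, four or six sectors are elliptic. We have not tried to optimise the power of the logarithm in the remainders, and we have no closed form for $\Lambda$. It is natural to ask whether the same convexity argument identifies the limit sets studied in \cite{DJ,JR}.

\appendix
\section{Pole Charts and Proof of Lemma \ref{compact}}\label{appA}

For $\sigma=\pm1$ put $a=\alpha+\sigma/2$ and
\[
\xi=1/u,\qquad \eta=u^2v_\sigma+\ep au,\qquad b=v_\sigma-\tfrac12=\xi^2\eta-\ep a\xi-\tfrac12 .
\]
The pair $(\xi,\eta)$ is a chart in which $L_\sigma=\{\xi=0\}$. For $\sigma=1$ it is the chart $(u_{92},v_{92})$ of \cite{HJ}. For $\sigma=-1$ it is related to their chart by $\xi=v_{61}$ and $\eta=4u_{61}-\frac12+O(\xi)$. Substitution in \eqref{sys} and \eqref{F} gives
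\begin{gather}
\dot\xi=\sigma(1-\xi^2b)+\tfrac12\ep\xi,\qquad \dot\eta=\sigma(2\xi\eta-\ep a)b-2\ep\eta,\label{chart}\\
F=b^2-2\eta+\ep\sigma\,\frac{\bar\xi+\xi b}{1+|\xi|^2}.\label{Fchart}
\end{gather}

\subsection{Proof of (i)}
Smoothness follows from \eqref{Fchart}. Let $|F|\le C$ and $|\ep|\le1$. By \eqref{F}, $w=O(1+|u|^2)$, and then $h=O(1+|u|)$. We have $v_+v_-=\frac14-h$ and $v_++v_-=2u^2+1$. So, when $|u|$ is large, one of the $v_\sigma$ is $O(1/|u|)$. In that chart $b$ is bounded, and \eqref{Fchart} bounds $\eta$, also on $L_\sigma$. The set in question is thus a closed subset of a union of three compact polydiscs.

\subsection{Proof of (ii)}
For a constant $\mu\ge1$ put $N=|y|^2+\mu^2$ and
\[
V=H+\frac{\bar yy'}{N}=\Big(H+\frac{y'}y\Big)-\frac{\mu^2y'}{yN}.
\]
This function is smooth on $\C$, and $V(0)$ is bounded independently of $\mu$. Differentiating, and eliminating $y'^2$ from $\partial V$, we find
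\[
\bar\partial V=\frac{\mu^2|y'|^2}{N^2},\qquad
\partial V=\frac{-\mu^4y^2+\mu^2x|y|^2-\bar y^2V+\alpha\bar y(\mu^2-|y|^2)}{N^2}+\frac{\bar y^3y'}{N^3}.
\]
Where $|x|\le\mu^2$ and $|V|<\mu^4$, the definition of $V$ gives $|y'|\le CN$. Hence $|dV|\le C_0\mu^2|dx|$ there, with $C_0\ge1$ depending only on $\alpha$. For large $\mu$, integration along segments from $0$ shows that $|V|<\mu^4$ on $|x|\le\mu^2/(2C_0)$.

Given a large $x$, choose $\mu^2=2C_0|x|$. Then $V(x)=O(|x|^2)$ and
\[
|V-x^2F|\le\frac{C\mu^2|y|}{|y|^2+|x|}=O(|x|^{1/2}).
\]
So $F$ is bounded, and $U$ stays in a compact set by (i). The derivative of $F$ along \eqref{sys} is smooth and vanishes on $X$. Hence $|dF|\le C|\ep\,dz|=C|dx/x|$.

\subsection{Proof of (iii)}
On this compact set, \eqref{chart} gives $\dot\xi=\sigma+O(\xi)$ uniformly. So $\xi$ is univalent on a $z$-disc of fixed radius about each pole. Moreover, any time at which $|\xi|$ is small lies within $O(|\xi|)$ of a pole. This gives the discs and the bounds on $u$ and $w$. The formula for $H$ then follows from \eqref{F}. \qed

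\section{Proof of Proposition \ref{oval}}\label{appB}

\subsection{Proof of (i)}
Let $p=u^2+\frac12$, so that $Q_c=p^2+c-\frac14$. For bounded $c$, the function
\[
|Q_c|-|p|^2-\Re\big((\bar c-\tfrac14)\,p/\bar p\big)
\]
and its gradient in $c$ are bounded and $O(|u|^{-4})$. The function $p/\bar p$ has mean zero on each circle $|u|=R>1$. So $W$ is well defined and convex. By dominated convergence it is $C^1$, with
\[
\nabla W=\frac3\pi\lim_{R\to\infty}\iint_{|u|<R}\frac{Q_c}{|Q_c|}\,d^2u .
\]
The second derivative of $|Q_c|$ in a unit direction $\nu$ is $(\Im\bar\nu Q_c)^2/|Q_c|^3$. Its integral over a fixed distant annulus has a positive lower bound for bounded $c$. The rest of the integral defining $W$ is convex. This proves (i).

\subsection{Proof of (ii)}
Take a basis of cycles $\gamma_1,\gamma_2$ with intersection number $1$, so that $\omega_1\bar\omega_2-\omega_2\bar\omega_1=-2iA$. Near the two points at infinity, $w\,du$ has primitives $g=\pm(u^3/3+u/2+O(1/u))$. Let $\psi$ be one of $du/w$, $\overline{du/w}$ and $\overline{w\,du}$. Riemann's bilinear relation on the part $|u|\le R$ of the curve reads
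\[
\iint w\,du\wedge\psi=J_1\oint_{\gamma_2}\psi-J_2\oint_{\gamma_1}\psi+2\oint_{|u|=R}g\,\psi .
\]
For the three choices of $\psi$, the left side equals
\[
0,\qquad -4i\iint_{|u|<R}\frac{Q_c}{|Q_c|}\,d^2u,\qquad -4i\iint_{|u|<R}|Q_c|\,d^2u .
\]
The last term on the right equals, respectively,
\[
\frac{4\pi i}3,\qquad o(1),\qquad -4\pi i\Big(\frac{R^6}3+\frac{R^2}4\Big)+o(1)=-4i\iint_{|u|<R}|p|^2\,d^2u+o(1).
\]
Letting $R\to\infty$ gives
\[
J_1\omega_2-J_2\omega_1=-\tfrac{4\pi i}3,\qquad J_1\bar\omega_2-J_2\bar\omega_1=-\tfrac{4\pi i}3\nabla W,\qquad J_1\bar J_2-J_2\bar J_1=-\tfrac{4\pi i}3W .
\]
Solving the first two equations for $J_1,J_2$ gives \eqref{JW}. The third then becomes
\begin{equation}\label{eik}
W=\frac{2\pi}{3A}\big(|\nabla W|^2-1\big).
\end{equation}

\subsection{Proof of (iii)}
Since $A\to\infty$ at the singular values, \eqref{eik} gives $W(0)=W(\frac14)=0$. The function $W$ is strictly convex and $W(\bar c)=W(c)$. So $W<0$ on $(0,\frac14)$, and $\nabla W(0)<0<\nabla W(\frac14)$. The convex set $\{W\le0\}$ therefore lies in the strip $0\le\Re c\le\frac14$. It contains no vertical half-line, because $W$ is even and strictly convex on vertical lines. Hence it is bounded, and its boundary $\Gamma$ is a strictly convex $C^1$ curve. By \eqref{eik} and continuity, $|\nabla W|=1$ on $\Gamma$. Thus $B$ is well defined and continuous, and takes the stated values at the $\theta_k$.

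For $\vartheta>0$, \eqref{bout} gives $\Re\big(e^{3i\theta/2}J_j(B(\theta))\big)=0$ for $j=1,2$. The periods are independent over $\mathbb R$, so $B$ is smooth there by the implicit function theorem. Differentiating and using \eqref{JW}, we get
\[
\Re\Big(\omega_j\big(e^{3i\theta/2}B'+\tfrac{4\pi i}{A}e^{-3i\theta/2}\big)\Big)=0,\qquad j=1,2 .
\]
This is the formula for $B'$.

Finally, let $s$ be arc length on $\Gamma$, measured from $B(\theta_k)$. Near that point $\delta\asymp s$ and $|d\theta|=A\,ds/(4\pi)\le C\log(2+1/s)\,ds$. Hence $\vartheta\le C\delta\log(2+1/\delta)$, which gives the lower bound in \eqref{Bprime}. \qed

\end{document}
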